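\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:coincidental}}
\newtheorem*{thmB}{Theorem~\ref{thm:D}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\pop}{\mathsf{Pop}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\mov}{\mathrm{Mov}}
\newcommand{\fix}{\mathrm{Fix}}

\title{Pop-Tsack Torsing Around a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a finite irreducible Coxeter group with Coxeter element $c$ and Coxeter number $h$. Defant and Williams proved that when $W$ is coincidental or of type~$D$, their pop-tsack torsing operator sorts every element in at most $h-1$ steps, and that in the coincidental types only $c^{-1}$ needs all of these steps. We give a short proof by linear algebra. One lemma handles types $A$, $B$, $D$, and $H_3$ together, with no planar models for noncrossing partitions and no computer calculation. We also prove by hand that every non-coincidental group has a second forward orbit of size $h$.
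\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coxeter pop-tsack torsing}
Fix a finite irreducible Coxeter group $W$ of rank $n$, with reflections $T$, absolute order $\leq_T$, and a Coxeter element $c$ of order $h$. The \defn{noncrossing projection} $\pi_T(w)$ of $w\in W$ is the join, in the lattice $\NC(W,c)=[e,c]$, of all reflections $t\leq_T w$. As a dual counterpart to Coxeter pop-stack sorting \cite{Def22}, Defant and Williams \cite{DW22} introduced the \defn{pop-tsack torsing operator}
\[\pop_T(w)=w\,\pi_T(w)^{-1}.\]
The \defn{forward orbit} of $w$ is $O(w)=\{\pop_T^k(w):k\geq0\}$. The \defn{coincidental} types are $A_n$, $B_n$, $H_3$, and $I_2(h)$. Our purpose is to simplify the proof of the main results of \cite{DW22}, which are Theorems~5.1 and~6.1 there as well as here.

\begin{thmA}
If $W$ is coincidental, then $\pop_T^{h-1}$ sends every element to $e$. The largest size of a forward orbit is $h$, and it is attained by $O(c^{-1})$ alone.
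\end{thmA}

\begin{thmB}
If $W$ has type $D_n$, so that $h=2n-2$, then $\pop_T^{h-1}$ sends every element to $e$, and the largest size of a forward orbit is $h$.
\end{thmB}

\subsection{Earlier work}
The original proof counts antiexceedances in the planar models for types $A$ and $B$, and it checks $H_3$ by computer. In type $D$, it uses the Athanasiadis--Reiner model \cite{AR04} and its cover relations to follow individual entries, and it ends with an analysis of five cases. Li \cite{Li22} later used the same models to classify the longest or second-longest orbits in the classical types, taking the two theorems as known. We know of no other proof.

Several of our ingredients are borrowed. The plan of following the preimage of a point for $h-2$ steps comes from \cite[Lemma~6.5]{DW22}, and Corollary~\ref{cor:monotone}(b) and Theorem~\ref{thm:powers} are results of that paper, reproved here. Lemma~\ref{lem:agree} is a form of the principle, due to Wall \cite{Wal63} and to Brady and Watt \cite{BW02a}, that an isometry below $c$ is determined by its moved space. The vertex sets of Section~\ref{sec:polygon} are the smallest orbits that Reading \cite{Rea10} projects to the Coxeter plane.

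\subsection{Outline}
Let $v=\pi_T(w)$, and suppose that $vx=c^rx$ for some vector $x$ and some $r\geq1$. Our basic observation is that $w$ must then fix the vector
\[cx+c^2x+\cdots+c^{r-1}x.\]
When $x$ is a vertex of a simplex, cross-polytope, or icosahedron, comparing two coefficients of this vector shows that the step from $x$ to $vx$ cannot jump over $wx$. This one comparison replaces the planar models. It shows that after $h-2$ iterations we reach an element that agrees with $e$ or with $c$ at nearly every vertex (Section~\ref{sec:polygon}). Both theorems then follow quickly, mostly by counting dimensions (Sections~\ref{sec:coincidental} and~\ref{sec:D}).

Section~\ref{sec:converse} is not needed for these two theorems. It completes the characterization of the coincidental types in \cite{DW22} by giving a proof of \cite[Theorem~7.1]{DW22}, on periodic orbits in the exceptional types, that needs no computer.

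\section{Preliminaries}

Let $W$ act as a reflection group on a Euclidean space $V$. We take $V=\mathbb R^{n+1}$ in type $A_n$ and $V=\mathbb R^n$ otherwise. Write $\ell_T$ for reflection length, so that $v\leq_Tw$ means $\ell_T(w)=\ell_T(v)+\ell_T(wv^{-1})$. The \defn{moved space} $\mov(w)=\mathrm{im}(w-1)$ and the \defn{fixed space} $\fix(w)=\ker(w-1)$ are orthogonal complements, and $\mov(uv)\subseteq\mov(u)+\mov(v)$. We use two standard facts \cite[Lemma~2]{Car72}, \cite[Section~2]{BW02b}: for $w\in W$ and $t\in T$,
\begin{equation}\label{eq:carter}
\ell_T(w)=\dim\mov(w),\qquad\text{and}\qquad t\leq_Tw\iff\mov(t)\subseteq\mov(w).
\end{equation}
By the first of these,
\begin{equation}\label{eq:sum}
v\leq_Tw\implies\mov(w)=\mov(v)\oplus\mov(wv^{-1}).
\end{equation}

As in \cite{DW22}, a \defn{Coxeter element} is an element of order $h$ having a complex eigenvector that lies on no reflecting hyperplane. Such a vector has trivial stabilizer in $W$ \cite[Section~1.12]{Hum90}. We have $\ell_T(c)=n$, so $\mov(c)$ contains every root and $T\subseteq\NC(W,c)$. The interval $\NC(W,c)$ is a lattice \cite{BW08}, and we call its elements \defn{noncrossing}. Any two Coxeter elements are related by an automorphism of $W$ that preserves $T$ \cite[Proposition~1.4]{RRS17}. Since $\pop_T$ is defined from $(W,T,c)$ alone, we may choose $c$ as we please.

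\section{General Properties of $\pop_T$}

\subsection{Moved spaces}

\begin{lemma}\label{lem:projection}
For $w\in W$ and $v\in\NC(W,c)$, we have $\pi_T(w)\leq_Tv$ if and only if $\mov(w)\subseteq\mov(v)$.
\end{lemma}

\begin{proof}
By \eqref{eq:carter}, the first condition says that $\mov(v)$ contains $\mov(t)$ for each reflection $t\leq_Tw$. These lines lie in $\mov(w)$, and they span it because every letter of a shortest $T$-word for $w$ lies below $w$.
\end{proof}

\begin{corollary}\label{cor:monotone}
Let $w\in W$.
\begin{enumerate}
\item[(a)] We have $\mov(w)\subseteq\mov(\pi_T(w))$. Equivalently, $w$ fixes every vector fixed by $\pi_T(w)$.
\item[(b)] We have $\pi_T(\pop_T(w))\leq_T\pi_T(w)$.
\item[(c)] If $w$ is noncrossing, then $\pop_T(w)=e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Taking $v=\pi_T(w)$ in Lemma~\ref{lem:projection} gives (a). Hence $\mov(wv^{-1})\subseteq\mov(v)$, which gives (b). If $w$ is noncrossing, then $v\leq_Tw$, while $\ell_T(v)\geq\ell_T(w)$ by (a). Thus $v=w$.
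\end{proof}

\begin{lemma}\label{lem:agree}
If $v$ is noncrossing and $s$ is a vector with $cs-s\in\mov(v)$, then $vs=cs$.
\end{lemma}

\begin{proof}
The vector $cs-vs$ equals $(cs-s)-(vs-s)\in\mov(v)$, and it also equals $(cv^{-1}-1)vs\in\mov(cv^{-1})$. By \eqref{eq:sum}, it is zero.
\end{proof}

\subsection{Powers of the Coxeter element}

The lower bound in both main theorems holds for every $W$.

\begin{theorem}\label{thm:powers}
If $c^i\neq e$, then $\pi_T(c^i)=c$, and $c^{i+1}$ is the only possible preimage of $c^i$ under $\pop_T$. In particular, $O(c^{-1})=\{c^{h-1},\ldots,c,e\}$ has size $h$.
\end{theorem}

\begin{proof}
Extend scalars to $\mathbb C$, and let $s$ be an eigenvector of $c$ with trivial stabilizer. Then $c^is-s$ is a nonzero multiple of $s$, so $s\in\mov(c^i)\subseteq\mov(\pi_T(c^i))$. Lemma~\ref{lem:agree} gives $\pi_T(c^i)s=cs$, and hence $\pi_T(c^i)=c$. If $\pop_T(w)=c^i$, then $\pi_T(w)=c$ by Corollary~\ref{cor:monotone}(b), so $w=c^{i+1}$.
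\end{proof}

\section{Walking Around a Polygon}\label{sec:polygon}

\subsection{Vertices}
Throughout this section, $W$ has type $A_n$, $B_n$, $D_n$ (with $n\geq4$), or $H_3$. It permutes the set $\Omega$ of \defn{vertices} shown in Figure~\ref{fig:vertices}.

\begin{figure}[htbp]
\begin{center}
\begin{tabular}{c|c|l|c|c}
Type & $\Omega$ & Coxeter element $c$ & $h$ & Poles\\\hline
$A_n$ & $e_1,\ldots,e_{n+1}$ & $e_1\mapsto\cdots\mapsto e_{n+1}\mapsto e_1$ & $n+1$ & none\\
$B_n$ & $\pm e_1,\ldots,\pm e_n$ & $e_1\mapsto\cdots\mapsto e_n\mapsto-e_1$ & $2n$ & none\\
$D_n$ & $\pm e_1,\ldots,\pm e_n$ & $e_1\mapsto\cdots\mapsto e_{n-1}\mapsto-e_1$, \ $e_n\mapsto-e_n$ & $2n-2$ & $\pm e_n$\\
$H_3$ & the icosahedron & $-1$ times a rotation of order $5$ about a vertex $p$ & $10$ & $\pm p$
\end{tabular}
\end{center}
\caption{The vertices, and the action of $c$ on them.}\label{fig:vertices}
\end{figure}

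Outside type $A$, put $m=h/2$. We need three properties.
\begin{enumerate}
\item[(P1)] The set $\Omega$ consists of one $c$-orbit $P$ of size $h$, called the \defn{polygon}, and, in types $D_n$ and $H_3$, two \defn{poles} $\pm p$ with $cp=-p$. Outside type $A$, the element $c^m$ negates every point of $P$.
\item[(P2)] For each $y\in P$, some reflection exchanges $y$ and $cy$.
\item[(P3)] Up to sign, the vertices are linearly independent over $\mathbb Q$.
\end{enumerate}
These are immediate in the classical types. In $H_3$, the ten vertices other than $\pm p$ form two antipodal pentagons, which gives (P1). Two vertices that are not antipodal have a common neighbor and are exchanged by one of the five reflections fixing it, which gives (P2). Finally, the vertices are the cyclic shifts of $(0,\pm1,\pm\varphi)$, where $\varphi$ is the golden ratio. Their rational span contains each $e_i$ and each $\varphi e_i$, so it has dimension $6$. This gives (P3).

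By (P3), a rational combination $a$ of vertices has a well-defined \defn{coefficient} $[a:x]$ at each vertex $x$. This is the $\mathbb Q$-linear function of $a$ with $[x:x]=1$ and $[z:x]=0$ for all vertices $z\neq\pm x$. Clearly $[wa:wx]=[a:x]$ for $w\in W$.

For $x,y\in P$, let $d(x,y)$ be the integer $d\in\{0,\ldots,h-1\}$ with $c^dx=y$. Declare that $d(\pm p,y)=m$.

\subsection{One step}
The next two lemmas say that $\pi_T(w)$ moves a vertex $x$ toward $wx$.

\begin{lemma}\label{lem:stay}
If $w$ fixes $y\in P$, then so does $\pi_T(w)$.
\end{lemma}

\begin{proof}
By (P2), there is a reflection $t$ such that $tc$ fixes $y$. Since $t\leq_Tc$, the element $tc$ is noncrossing and has length $n-1$. Its moved space lies in $\mov(c)\cap y^\perp$, which has dimension $n-1$ because $cy\neq y$, so the two spaces are equal. This space contains $\mov(w)$. Lemma~\ref{lem:projection} gives $\pi_T(w)\leq_Ttc$, so $\pi_T(w)$ fixes $y$.
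\end{proof}

\begin{lemma}\label{lem:step}
Let $w\in W$ and $x\in\Omega$, and put $y=wx$ and $z=\pi_T(w)x$. Suppose that $y\in P$ and $y\neq x$. Then $z\neq x$, and $d(z,y)<d(x,y)$ unless $x$ and $z$ are both poles.
\end{lemma}

\begin{proof}
Write $v=\pi_T(w)$. Corollary~\ref{cor:monotone}(a) shows that $z\neq x$. We claim that for a rational combination $a$ of vertices,
\begin{equation}\label{eq:key}
(c-1)a=z-cx\implies[a:y]=[a:x].
\end{equation}
Indeed, the hypothesis gives $(c-1)(a+x)=vx-x\in\mov(v)$. By Lemma~\ref{lem:agree}, $v(a+x)=c(a+x)=a+vx$. Thus $v$ fixes $a$. Hence so does $w$, and $[a:y]=[wa:wx]=[a:x]$.

In each case below, the sum $a$ satisfies the hypothesis of \eqref{eq:key} by telescoping. Types $A$ and $B$ need only the first case.

\medskip\noindent{\bf Case 1.} Suppose $x\in P$ and $z=c^rx$ with $0<r<h$. Take $a=cx+\cdots+c^{r-1}x$, and assume that $y$ is one of the summands. If $-x$ is a summand, then $[a:x]=-1$ while $[a:y]\geq0$. If it is not, then $[a:x]=0$ and no two summands are antipodal, so $[a:y]=1$. Either way we contradict \eqref{eq:key}. Therefore $d(x,y)\geq r$, and $d(z,y)=d(x,y)-r$.

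\medskip\noindent{\bf Case 2.} Suppose $x\in P$ and $z$ is a pole. Take $a=\frac12(cx+\cdots+c^mx-z)$. Then $[a:y]=[a:x]=-\frac12$, so $y$ is not among $cx,\ldots,c^mx$. Therefore $d(x,y)>m=d(z,y)$.

\medskip\noindent{\bf Case 3.} Suppose $x$ is a pole and $z\in P$. Take $a=-\frac12(x+z+cz+\cdots+c^{m-1}z)$. Then $[a:y]=[a:x]=-\frac12$, so $y$ is among $z,\ldots,c^{m-1}z$. Therefore $d(z,y)<m=d(x,y)$.
\end{proof}

\subsection{Iterating}

\begin{proposition}\label{prop:walk}
Let $w\in W$ and $u=\pop_T^{h-2}(w)$. Every $y\in P\cap wP$ is fixed by $u$ or by $cu^{-1}$.
\end{proposition}

\begin{proof}
Put $w_k=\pop_T^k(w)$, $v_k=\pi_T(w_k)$, and $x_k=w_k^{-1}y$. Then $x_0\in P$ and $x_{k+1}=v_kx_k$. If $x_k=y$ for some $k\leq h-2$, then the sequence stays at $y$ by Lemma~\ref{lem:stay}, so $u$ fixes $y$. Assume this does not happen. Then Lemma~\ref{lem:step} applies to $w_k$ and $x_k$ for each $k\leq h-2$.

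Suppose that $x_k$ and $x_{k+1}$ are both poles for such a $k$. They are distinct, so $p\in\mov(v_k)$. By Corollary~\ref{cor:monotone}(b), $p\in\mov(v_i)$ for all $i\leq k$. Since $cp-p=-2p$, Lemma~\ref{lem:agree} shows that each of these $v_i$ exchanges the poles. Then $x_0$ is a pole, which is false.

Hence $d(x_k,y)$ starts at $h-1$ or less and drops at every step, so $d(x_{h-2},y)=1$. The poles are at distance $m>1$ from $y$, so $y=cx_{h-2}=cu^{-1}y$.
\end{proof}

\begin{example}
In $D_4$, let $v$ be the noncrossing element $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto e_1$. The forward orbit of $w=v^{-1}$ is $\{v^{-1},v^{-2},v^{-3},e\}$. For $y=e_2$, the walk $x_0,x_1,x_2,x_3$ is $e_3,e_4,e_1,e_2$, and its distances to $y$ are $5,3,1,0$. The first two steps enter and leave a pole, and both have $a=-\frac12(e_1+e_2+e_3+e_4)$.
\end{example}

\section{Coincidental Types}\label{sec:coincidental}

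\begin{theorem}\label{thm:coincidental}
If $W$ is coincidental, then $\pop_T^{h-1}$ sends every element to $e$. The largest size of a forward orbit is $h$, and it is attained by $O(c^{-1})$ alone.
\end{theorem}

\begin{proof}
Let $w\in W$ and $u=\pop_T^{h-2}(w)$. It is enough to show that $u\in\{e,c\}$. Indeed, this gives $\pop_T^{h-1}(w)=e$. Moreover, if $|O(w)|=h$, then $u=c$, and taking preimages with Theorem~\ref{thm:powers} gives $w=c^{h-1}$. The same theorem shows that $|O(c^{-1})|=h$.

In a dihedral group, $w$ is a reflection, which is sorted in one step, or a power of $c$, which is covered by Theorem~\ref{thm:powers}.

In types $A$ and $B$, we have $P=\Omega$, so Proposition~\ref{prop:walk} applies to every vertex. If $u$ moves $y$, then $u^{-1}y=c^{-1}y$, and $u$ moves this vertex too. Continuing around the polygon, we get $u=c$.

In type $H_3$, the set $P\cap wP$ contains at least four antipodal pairs. Thus four axes of the icosahedron lie in $\fix(u)\cup\fix(cu^{-1})$. These two subspaces of $\mathbb R^3$ meet only in $0$, since $\fix(c)=0$. No three axes are coplanar, so a plane and a line contain at most three axes between them. Hence one of the two subspaces is $\mathbb R^3$, and $u\in\{e,c\}$.
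\end{proof}

\section{Type $D$}\label{sec:D}

Call a cycle $C$ of a signed permutation \defn{balanced} if $C=-C$. The number of balanced cycles has the same parity as the number of sign changes, so it is even for elements of $D_n$.

\begin{theorem}\label{thm:D}
If $W$ has type $D_n$, so that $h=2n-2$, then $\pop_T^{h-1}$ sends every element to $e$, and the largest size of a forward orbit is $h$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:powers} and Corollary~\ref{cor:monotone}(c), it suffices to show that $u=\pop_T^{h-2}(w)$ is noncrossing for every $w$. Put $F=\fix(u)+\fix(cu^{-1})$. The sum $\ell_T(u)+\ell_T(cu^{-1})$ is at least $n$, has the parity of $n$, and is at most $2n-\dim F$. So we need only show that $\dim F\geq n-1$.

Choose $q\in P$ with $P\setminus\{\pm q\}\subseteq wP$. By Proposition~\ref{prop:walk}, $F$ contains $P\setminus\{\pm q\}$, which spans a subspace of $p^\perp$ of dimension $n-2$. It remains to find a vector of $F$ outside $p^\perp$. If $up=\pm p$, then $p$ is such a vector.

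Otherwise, every cycle of $u$ on $\Omega$ meets $P$. On the points of $P\setminus\{\pm q\}$ that it moves, $u^{-1}$ agrees with $c^{-1}$. Following a balanced cycle backward from a point of $P$, we therefore reach $\pm q$. So every balanced cycle contains $q$. There is then at most one balanced cycle, and hence none. The sum of the vertices in the cycle through $p$ is now a fixed vector of $u$ outside $p^\perp$.
\end{proof}

\section{Characterizing the Coincidental Types}\label{sec:converse}

We finish by finding a second forward orbit of size $h$ in each non-coincidental type. In this section, $\dim V=n$ and $h=2m$.

\begin{lemma}\label{lem:ray}
If $\pi_T(w)\neq c$, then $w$ fixes a vector $s$ such that $s-cs$ is a root.
\end{lemma}

\begin{proof}
Let $v=\pi_T(w)$. The invertible map $1-c$ agrees with $1-cv^{-1}$ on $\fix(v)$, so it sends $\fix(v)$ into $\mov(cv^{-1})$. Both spaces have dimension $n-\ell_T(v)>0$, and the second contains a root. Finally, $\fix(v)\subseteq\fix(w)$.
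\end{proof}

\subsection{Type $D$}
Li \cite{Li22} has classified all orbits of size $h$ in type $D$. We need only one example.

\begin{proposition}\label{prop:second}
In $D_n$ with $n\geq4$, let $\tau$ be the $3$-cycle $e_1\mapsto e_2\mapsto e_n\mapsto e_1$. Then $|O(\tau^{-1}c^{-1})|=h$.
\end{proposition}

\begin{proof}
Up to sign, the roots are $x-c^rx$ and $x\pm p$, where $x\in P$ and $0<r<m$. So the vectors in Lemma~\ref{lem:ray} are multiples of the \defn{arcs}
\[x+\cdots+c^{r-1}x\qquad\text{and}\qquad x+\cdots+c^{m-1}x\pm p.\]
The group $\langle c\rangle$ permutes the arcs freely. We claim that if $s$ and $\tau s$ are both arcs, then $\tau s\in\{s,cs\}$. They have supports of equal size, so they are arcs of the same kind.

For the first kind, $s$ must avoid $\pm e_2$. Either $\tau s=s$, or $s$ ends at $\pm e_1$ and $\tau$ advances only this last vertex. The result is then an arc only if $r=1$, in which case $\tau s=cs$.

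Arcs of the second kind are the sign vectors $(\epsilon_1,\ldots,\epsilon_n)$ with at most one sign change among the first $m$ entries. We have $\tau s=(\epsilon_n,\epsilon_1,\epsilon_3,\ldots,\epsilon_m,\epsilon_2)$, and we may assume $\epsilon_1=1$. If $\epsilon_2=\epsilon_n=1$, then $\tau s=s$. Otherwise, since $m\geq3$, the conditions on $s$ and $\tau s$ force $s=(1,-1,\ldots,-1,1)$ or $s=(1,\ldots,1,-1)$. Both satisfy $\tau s=cs$.

By the claim, $\tau^{-1}c^j$ fixes no arc for $2\leq j\leq h-1$, so its noncrossing projection is $c$. Hence $\pop_T^{h-2}(\tau^{-1}c^{-1})=\tau^{-1}c\neq e$, and Theorem~\ref{thm:D} completes the proof.
\end{proof}

\subsection{Exceptional types}
Take $c$ to be a bipartite Coxeter element. We use Steinberg's enumeration of the roots \cite{Ste59}, \cite[Section~3]{BW08}: if $\omega_1,\ldots,\omega_n$ are the suitably scaled fundamental weights, then the positive roots are the vectors $c^j(\omega_i-c\omega_i)$ with $1\leq i\leq n$ and $0\leq j<m$. We also use two results of Springer \cite[Section~4]{Spr74}: the centralizer of $c$ is $\langle c\rangle$, and every element with eigenvalue $e^{2\pi i/h}$ is conjugate to $c$.

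\begin{theorem}\label{thm:periodic}
Let $W$ have type $E_6$, $E_7$, $E_8$, $F_4$, or $H_4$. There is an integer $k\not\equiv\pm1\pmod h$ for which $O_k=\{w:w^{-1}cw=c^k\}$ is nonempty, and for every such $k$, the set $O_k$ is a periodic orbit of size $h$.
\end{theorem}

\begin{proof}
Take $k=5$ in $E_6$, $E_7$, and $F_4$, and take $k=11$ in $E_8$ and $H_4$. The inverse of $k$ modulo $h$ is an exponent of $W$, so $c^k$ has eigenvalue $e^{2\pi i/h}$ and $O_k\neq\emptyset$.

Now let $k\not\equiv\pm1$ be any integer with $O_k\neq\emptyset$. Then $k$ is a unit modulo $h$, and $O_k$ is a coset $w\langle c\rangle$. It suffices to show that $\pi_T(w)=c$ for each $w\in O_k$. If not, take $s$ as in Lemma~\ref{lem:ray}, and define an even function on $\mathbb Z/h\mathbb Z$ by $g(j)=\langle s,c^js\rangle$. Since $w$ fixes $s$, we have $g(kj)=g(j)$. Since $s=\pm c^l\omega_i$ for some $i$ and $l$,
\[g(j)-g(j+1)=\langle\omega_i,c^j(\omega_i-c\omega_i)\rangle\geq0\qquad\text{for }0\leq j<m.\]
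Also $g(0)>g(1)$, because $cs\neq s$.

Thus $A=\{j:g(j)\geq g(1)\}$ is a cyclic interval with $kA=A=-A$ and $|A|\geq3$. Multiplication by $k$ is a bijection from $(A+1)\setminus A$, which has at most one element, to $(A+k)\setminus A$. If $|A|\leq h-2$, then the latter set has at least two elements, as $k\not\equiv0,\pm1$. Hence $A$ omits no residue except possibly $m$, and $g(j)=g(1)$ whenever $m\nmid j$.

Put $b=s-c^ms$. Then $\langle b,c^jb\rangle=2g(j)-2g(j+m)$, which is positive for $j=0$ and zero for $0<j<m$. So $b,cb,\ldots,c^{m-1}b$ are $m$ orthogonal nonzero vectors, all negated by $c^m$. This is impossible in $E_7$, $E_8$, $F_4$, and $H_4$, where $m>n$. It is impossible in $E_6$, where $m=n$, because that group does not contain $-1$.
\end{proof}

Combining Theorems~\ref{thm:powers}, \ref{thm:coincidental}, and~\ref{thm:periodic} with Proposition~\ref{prop:second}, we recover the characterization in \cite{DW22}.

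\begin{corollary}
Among the finite irreducible Coxeter groups, the coincidental ones are exactly those in which $O(c^{-1})$ is the only forward orbit of size $h$.
\end{corollary}

\end{document}
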